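\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{pro}{Proposition}[section]
\newtheorem{thm}[pro]{Theorem}
\newtheorem{lem}[pro]{Lemma}
\newtheorem{cor}[pro]{Corollary}

\def\A{{\cal A}}
\def\H{{\mathbb H}}
\def\P{{\cal P}}
\def\Z{{\mathbb Z}}

\begin{document}
\title{Periodic Circle Packings of the Hyperbolic Plane by Cutting and Pasting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Bowen's theorem that, for every radius, the periodic measures are dense among the isometry-invariant probability measures on circle packings of the hyperbolic plane. We cut an ideal square out of each of finitely many sample packings, glue the squares together, and erase the disks that collide. A small bias in the gluing rule makes collisions rare. The only geometric estimate needed is the sign of one derivative. Bowen's theorem that the optimum density is continuous in the radius follows from the same construction.
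\end{abstract}

\section{Introduction}

In Euclidean space, periodic sphere packings come arbitrarily close to the optimum density. From any packing one can cut out a large cube, discard the few balls that cross its boundary, and tile space with copies of what is left. In hyperbolic space a definite fraction of every bounded region lies near its boundary. So this procedure fails, and even the density of a single packing is hard to define. Following a suggestion of Schramm, Bowen and Radin [BoR1-2] worked instead with random packings whose law is invariant under isometries. The density is then the probability that a given point is covered. A periodic packing, meaning one whose symmetry group is cofinite, gives such a law when it is placed in random position. This leads to two questions.

\begin{enumerate}
\item Can every invariant random packing be approximated in law by periodic ones of the same radius?
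\item Does the largest possible density depend continuously on the radius?
\end{enumerate}

Bowen [Bow] showed that in the plane both answers are yes. His results were recently used to establish a phase transition for hard disks in $\H^2$ [BMP]. Both questions are open in higher dimensions (see [BMP]), and the original proof is the only one we know of in the plane.

The difficulty in the first question is that disks may be tangent, so that an arbitrarily small error can create many overlaps. Bowen first separates all the disks. He pulls the packing back under a branched covering between two regular tessellations, averages to restore invariance, and estimates the distortion as the tessellations vary. He then rounds the centers to encode the packing as a coloring of a cofinite free group by finitely many colors. Rational solutions of a linear system yield periodic colorings in which no forbidden pattern occurs, and a second averaging completes the proof.

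We keep Bowen's ideas of working over a cofinite free group and of averaging at the end. But our answer to the first question needs no branched covering, no distortion estimate, no rounding and no control of forbidden patterns. Pieces of packings are only ever moved by isometries.

The construction is as follows. Let $\Delta$ be a regular ideal square, and let $a,b$ be the translations that pair its opposite sides. Let $a^t,b^t$ be \emph{slightly shorter} translations along the same axes. Take many independent samples $P_1,\dots,P_N$ of the random packing. By invariance there are permutations $\alpha,\beta$ such that $P_{\alpha(i)}$ is close to $a^tP_i$ and $P_{\beta(i)}$ is close to $b^tP_i$ for most $i$ (section 4). Use these permutations to glue $N$ copies of $\Delta$ into a surface of finite area, with the $i$th copy carrying the centers of $P_i$ that lie in $\Delta$. Erase the disks that collide, and lift to the plane.

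The samples were chosen to fit together under the short translations, but they are glued by the long ones. This pushes disks in different squares strictly apart (section 6), and for large $N$ the gain outweighs the error in the matching. Disks in the same square come from the same packing, so they need no extra room. The push is a strip deformation in the sense of Thurston [Thu] (see also [PaT]), and lemma \ref{slope} is a version, for pairs of points, of the known fact that such deformations lengthen closed geodesics [DGK, section 2.1]. The new step is to build this deformation into the matching.

\section{The Framework}

We use the setting of [BoR1-2] and [Bow]. Let $d$ be the distance in $\H^2$, let $o$ be an origin, and let $G=Isom^+(\H^2)$. We identify a packing by disks of radius $r$ with its set of centers. Thus $\P=\P_r$ is the space of subsets of $\H^2$ whose distinct points are at least $2r$ apart. A basic neighborhood of $P\in\P$ is specified by a number $\delta>0$ and an open ball $B$ about $o$ whose boundary misses $P$. It consists of the packings $Q$ such that $Q\cap B$ is obtained from $P\cap B$ by moving each point less than $\delta$. The space $\P$ is compact and metrizable, and $G$ acts on it continuously. We fix a metric $\rho$ on $\P$.

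Let $M_r$ be the weak* compact space of $G$-invariant Borel probability measures on $\P_r$. A packing is {\bf periodic} if its stabilizer in $G$ has finite covolume. Its $G$-orbit then carries a unique invariant probability measure, and a {\bf periodic measure} is a finite convex combination of measures of this kind. (The empty packing counts as periodic. This is harmless, since it is the limit in law of the packings given by a single disk on surfaces of growing area.)

For $\mu\in M_r$, the expected number of centers in a Borel set defines an invariant, locally finite measure on $\H^2$. So it equals a constant $I(\mu)$ times area. In particular, \emph{almost every packing misses any given set of area zero}. The {\bf density} of $\mu$ is the probability that $o$ lies in a disk, so
\[
density(\mu)=I(\mu)\,area(B_r),
\]
where $B_r$ is a disk of radius $r$. If $\varphi$ is a continuous, compactly supported function on $\H^2$ with integral $1$, then $I(\mu)=\int\sum_{p\in P}\varphi(p)\,d\mu(P)$. Hence $I$ and the density are continuous on $M_r$. The {\bf optimum density} $D(r)$ is the maximum of the density on $M_r$.

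\section{Results}

We prove the following results of [Bow].

\begin{thm}\label{main}
For every $r>0$, every measure in $M_r$ is a weak* limit of periodic measures in $M_r$.
\end{thm}

\begin{cor}
The densities of periodic measures in $M_r$ have supremum $D(r)$.
\end{cor}

\begin{thm}\label{cont}
$D(r)$ is a continuous function of $r\in(0,\infty)$.
\end{thm}

The corollary follows from theorem \ref{main} because density is continuous. We now set up the construction used for the two theorems.

Let $\Delta$ be the open regular ideal quadrilateral centered at $o$. Each pair of opposite sides has a common perpendicular. Let $a$ and $b$ be translations along these two lines, each carrying a side of $\Delta$ onto the opposite side. This is the standard picture of the square punctured torus: $a$ and $b$ freely generate a discrete group $F$, and the {\bf tiles} $g\Delta$ $(g\in F)$ are the faces of the locally finite tessellation obtained by reflecting $\Delta$ repeatedly in its sides. The sides of the tiles are complete geodesics, which we call {\bf walls}. The dual graph is the Cayley tree of $F$. So, for $s\in\{a^{\pm1},b^{\pm1}\}$, the wall between $\Delta$ and $s\Delta$ separates the tiles $g\Delta$ for which the reduced word $g$ begins with $s$ from all the other tiles.

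For such a letter $s$ and for $t>0$, let $s^t$ be the translation with the same axis and direction as $s$ and $t$ times its length. Since $F$ is free, there is a homomorphism
\[
F\to G,\qquad g\mapsto g_t,\qquad\text{with } a_t=a^t,\quad b_t=b^t .
\]
Its image need not be discrete. Each $g_t$ depends smoothly on $t$, and $g_1=g$.

Let $X$ be the space of functions $x:F\to\P$, with the product topology and the action $(hx)(g)=x(h^{-1}g)$ of $F$. We write $e$ for the identity of $F$. An element $x\in X$ prescribes the contents of each tile, and pasting these together gives the set
\[
\Psi(x)=\bigcup_{g\in F}g\big(\Delta\cap x(g)\big).
\]
Let $\Theta(x)$ be what remains after erasing every point of $\Psi(x)$ that is at distance at most $2r$ from a point of $\Psi(x)$ in another tile. Points in the same tile are already at least $2r$ apart. So $\Theta$ maps $X$ into $\P$, and it commutes with the action of $F$. In the other direction, define the continuous map
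\[
\xi_t:\P\to X,\qquad \xi_t(P)(g)=g_t^{-1}P .
\]
The next two statements are proved in sections 4 and 6 respectively.

\begin{pro}\label{finite}
For every $\mu\in M_r$ and $t>0$, the measure $(\xi_t)_*\mu$ is a weak* limit of finitely supported $F$-invariant probability measures on $X$.
\end{pro}

\begin{pro}\label{stable}
Suppose that $P\in\P$ misses the walls, and let $U$ be a neighborhood of $P$. For every $t<1$ close enough to $1$, the map $\Theta$ sends some neighborhood of $\xi_t(P)$ into $U$.
\end{pro}

\begin{proof}[Proof of theorem \ref{main}]
Let $\mu\in M_r$ and $\epsilon>0$. Let $W$ be the interior of the set
\[
\big\{x\in X:\ \rho\big(\Theta(x),x(e)\big)<\epsilon\big\}.
\]
Almost every $P$ misses the walls. For such a $P$, apply proposition \ref{stable} to the $\epsilon/2$-ball about $P$. Since $\xi_t(P)(e)=P$, it shows that $\xi_t(P)\in W$ for all $t<1$ close enough to $1$. So we can fix $t$ such that $(\xi_t)_*\mu(W)>1-\epsilon$.

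Because $W$ is open, proposition \ref{finite} gives a finitely supported $F$-invariant probability measure $\lambda$ with $\lambda(W)>1-\epsilon$, under which the law of $x(e)$ is within $\epsilon$ of $\mu$ in the Prokhorov metric. Then
\[
\nu_\epsilon=\Theta_*\lambda
\]
is a finitely supported $F$-invariant probability measure on $\P$, and by the definition of $W$ it is within $2\epsilon$ of $\mu$. Thus $\nu_\epsilon\to\mu$ as $\epsilon\to0$. Now apply the operator $\A$ that averages over $G/F$ (lemma \ref{average}). The measures $\A(\nu_\epsilon)\in M_r$ are periodic and converge to $\A(\mu)=\mu$.
\end{proof}

\begin{proof}[Proof of theorem \ref{cont}]
It is enough to show that $C(r)=\max_{M_r}I$ is continuous. The compact sets $M_r$ decrease as $r$ increases, so $C$ is nonincreasing. If $r_n\uparrow r$ and $\mu_n$ maximizes $I$ on $M_{r_n}$, then any limit point of the $\mu_n$ lies in $\bigcap_nM_{r_n}=M_r$. Hence $C(r)\ge\lim C(r_n)$, which is continuity from the left.

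For continuity from the right, let $\mu$ maximize $I$ on $M_r$, and let $\nu=\nu_\epsilon$ be as above. For $\kappa>1$, let $E_\kappa$ be the map $(\sigma,\theta)\mapsto(\kappa\sigma,\theta)$ in polar coordinates about $o$. The metric is $d\sigma^2+\sinh^2\!\sigma\,d\theta^2$, and $\sinh\kappa\sigma\ge\kappa\sinh\sigma$. So the bijection $E_\kappa$ multiplies lengths, and hence distances, by at least $\kappa$. For each atom $Q$ of $\nu$, put
\[
Q^\kappa=\bigcup_{g\in F}gE_\kappa\big(\Delta\cap g^{-1}Q\big).
\]

The stabilizer $F'$ of $Q$ in $F$ has finite index and acts freely on $\H^2$. The open disks of $Q$ therefore descend to disjoint embedded disks in a surface of finite area. So, modulo $F'$, there are finitely many centers and finitely many pairs of centers at distance at most $3r$. Two things follow. First, the distances between centers in different tiles, which exceed $2r$ by the definition of $\Theta$, are bounded away from $2r$. Second, passing from $Q$ to $Q^\kappa$ moves the centers by amounts that tend to zero uniformly as $\kappa\downarrow1$.

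Hence $Q^\kappa\in\P_{\kappa r}$ for $\kappa$ near $1$, and $Q^\kappa\to Q$. The map $Q\mapsto Q^\kappa$ commutes with $F$, so the image $\nu^\kappa$ of $\nu$ is $F$-invariant. By lemma \ref{average},
\[
C(\kappa r)\ \ge\ I\big(\A(\nu^\kappa)\big)\ \longrightarrow\ I\big(\A(\nu_\epsilon)\big)\qquad\text{as }\kappa\downarrow1 .
\]
The last quantity tends to $I(\mu)=C(r)$ as $\epsilon\to0$.
\end{proof}

\section{Periodic approximation by matching samples}

We prove proposition \ref{finite}. It is a variant of the theorem on random colorings of free groups in [Bow]; see also [Kec]. The device of approximating a measure-preserving map by a permutation is classical (see for example [Lax]).

\begin{proof}[Proof of proposition \ref{finite}]
Fix a sequence $P_1,P_2,\dots$ in $\P$ that is equidistributed for $\mu$. By the law of large numbers, almost every sequence of independent samples will do. For $s\in\{a,b\}$, the sequence $s_tP_1,s_tP_2,\dots$ is also equidistributed, because $s_t$ preserves $\mu$.

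Given $\delta>0$, partition $\P$ into finitely many sets of diameter less than $\delta$ with $\mu$-null boundaries. Up to $o(N)$, each piece contains equally many of the first $N$ terms of the two sequences. So there is a permutation $i\mapsto s\cdot i$ of $\{1,\dots,N\}$ such that $P_{s\cdot i}$ and $s_tP_i$ lie in the same piece for all but $o(N)$ indices $i$. Letting $\delta$ tend to zero slowly with $N$, we obtain permutations such that, for $g=a$ and $g=b$,
\begin{equation}\label{match}
\rho\big(P_{g\cdot i},\,g_tP_i\big)\to0\quad\text{in probability as }N\to\infty,
\end{equation}
where $i$ is uniform in $\{1,\dots,N\}$.

Since $F$ is free, the two permutations define an action of $F$ on $\{1,\dots,N\}$. The elements $g$ that satisfy (\ref{match}) form a subgroup. Indeed, write $\approx$ when the distance tends to zero in probability. Every translate of $i$ is uniform and every $g_t$ is uniformly continuous on $\P$. So if $g$ and $h$ satisfy (\ref{match}), then
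\[
P_{gh\cdot i}\approx g_tP_{h\cdot i}\approx g_th_tP_i
\qquad\text{and}\qquad
g_t^{-1}P_i=g_t^{-1}P_{g\cdot(g^{-1}\cdot i)}\approx P_{g^{-1}\cdot i}.
\]
Thus (\ref{match}) holds for every $g\in F$.

Define $x_i\in X$ by $x_i(g)=P_{g^{-1}\cdot i}$. Then $hx_i=x_{h\cdot i}$, so the law of $x_i$ is $F$-invariant and finitely supported. By (\ref{match}), $x_i(g)\approx\xi_t(P_i)(g)$ for each $g$. The law of $\xi_t(P_i)$ converges to $(\xi_t)_*\mu$, and therefore so does the law of $x_i$.
\end{proof}

\noindent{\bf Remark}: Convex combinations are not needed in theorem \ref{main}. Replace the index set by $\{1,\dots,N\}\times\Z/N\Z$, and put $P_{(i,j)}=P_i$ and $s\cdot(i,j)=(s\cdot i,j+1)$ for $s=a,b$. Now $a$ has at most $N$ cycles. Changing it at one point of each joins them into a single cycle. This affects at most $N$ of the $N^2$ indices, so (\ref{match}) still holds. The action is now transitive, so the resulting measure $\A(\nu_\epsilon)$ is carried by the orbit of a single periodic packing.

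\section{Averaging over $G/F$}

This step is standard, and it plays the same role as in [Bow]. Since $\Delta$ has finite area, $G/F$ carries a $G$-invariant probability measure $m$. If $\nu$ is an $F$-invariant probability measure on $\P$, then $h_*\nu$ depends only on the coset $hF$, and we put
\[
\A(\nu)=\int_{G/F}h_*\nu\ dm(hF).
\]

\begin{lem}\label{average}
The map $\A$ takes values in $M_r$, fixes each element of $M_r$, and is weak* continuous. If $\nu$ is finitely supported, then $\A(\nu)$ is periodic.
\end{lem}

\begin{proof}
The first two claims hold because $m$ is an invariant probability measure. If $\nu_n\to\nu$ and $f$ is continuous on $\P$, then $\nu_n(f\circ h)\to\nu(f\circ h)$ for every $h\in G$. So $\A(\nu_n)(f)\to\A(\nu)(f)$ by bounded convergence. If $\nu$ is finitely supported, each of its atoms is fixed by a finite-index subgroup of $F$ and is therefore periodic. The invariant measure $\A(\nu)$ is carried by the $G$-orbits of these finitely many packings.
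\end{proof}

\section{Shortened Translations}

It remains to prove proposition \ref{stable}.

\begin{lem}\label{slope}
Let $u,v\in\Delta$ and let $k\in F$, $k\ne e$. Then $\tau\mapsto d(u,k_\tau v)$ has positive derivative at $\tau=1$.
\end{lem}

\begin{proof}
Write $k=s_1\cdots s_n$ as a reduced word, so that $k_\tau=s_1^\tau\cdots s_n^\tau$. By the chain rule it is enough to vary one exponent, say the $j$th, with the others equal to $1$. The distance is then $d(u',s_j^{\tau-1}v')$, where
\[
u'=s_{j-1}^{-1}\cdots s_1^{-1}u,\qquad v'=s_j\cdots s_nv .
\]
Since the word is reduced, the wall between $\Delta$ and $s_j\Delta$ separates $u'$ from $v'$, with $v'$ on the side of $s_j\Delta$.

Give a point the coordinates $(y,z)$, where $y$ is the position of its projection to the axis of $s_j$, increasing in the direction of translation, and $z$ is its signed distance from that axis. The wall is perpendicular to the axis, so it is a level set of $y$. Hence $u'=(y_1,z_1)$ and $v'=(y_2,z_2)$ with $y_2>y_1$. If $\ell$ is the translation length of $s_j$, the distance formula in these coordinates reads
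\[
\cosh d(u',s_j^{\tau-1}v')=\cosh z_1\cosh z_2\cosh\big(y_2-y_1+(\tau-1)\ell\big)-\sinh z_1\sinh z_2 .
\]
This has positive derivative at $\tau=1$.
\end{proof}

\begin{cor}\label{apart}
Let $p\in g\Delta$ and $q\in h\Delta$, where $g\neq h$. For every $t<1$ close enough to $1$,
\[
d\big(gg_t^{-1}p,\ hh_t^{-1}q\big)>d(p,q).
\]
\end{cor}

\begin{proof}
The function $f(\tau,t)=d(g_\tau g_t^{-1}p,\,h_\tau h_t^{-1}q)$ is smooth near $(1,1)$. Lemma \ref{slope}, with $u=g^{-1}p$, $v=h^{-1}q$ and $k=g^{-1}h$, shows that $\partial f/\partial\tau>0$ at $(1,1)$, and hence nearby. So $f(1,t)>f(t,t)=d(p,q)$ for $t<1$ close to $1$.
\end{proof}

\begin{proof}[Proof of proposition \ref{stable}]
We may assume that $U$ is the basic neighborhood given by a ball $B$ and a number $\delta$. Choose a concentric ball $B'$ whose boundary misses $P$ and whose radius exceeds that of $B$ by more than $2r$.

Only finitely many tiles meet $B'$. Inside the tile $g\Delta$, the set $\Psi(x)$ agrees with the packing $g\big(x(g)\big)$, which equals $P$ when $x=\xi_1(P)$. Recall that $P$ misses the walls and the boundaries of $B$ and $B'$. So, for $x$ in a small open neighborhood $V$ of $\xi_1(P)$, the set $\Psi(x)\cap B'$ consists of one point $p(x)$ for each $p\in P\cap B'$. This point depends continuously on $x$, lies in the same tile as $p$ at distance less than $\delta$ from $p$, and belongs to $B$ exactly when $p$ does.

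For $t$ close to $1$ we have $\xi_t(P)\in V$, and $p(\xi_t(P))=gg_t^{-1}p$ when $p\in g\Delta$. Apply corollary \ref{apart} to the finitely many pairs $p,q\in P\cap B'$ that lie in different tiles. For every $t<1$ close enough to $1$, all of these pairs satisfy
\[
d\big(p(x),q(x)\big)>2r
\]
at $x=\xi_t(P)$. The inequalities are strict, so they hold for all $x$ in a neighborhood of $\xi_t(P)$ contained in $V$. For such an $x$ no point of $\Psi(x)\cap B$ is erased, since any point within $2r$ of it lies in $B'$. Thus $\Theta(x)\cap B=\{p(x):p\in P\cap B\}$, and so $\Theta(x)\in U$.
\end{proof}

\section{Questions}

\begin{enumerate}
\item Higher dimensions: We used the freeness of $F$ both to shorten its generators and to let two arbitrary permutations define an action. For $n\ge3$ no cofinite discrete group of isometries of $\H^n$ is free. Is there a substitute for either step?

\item Other bodies: Bowen [Bow] asks whether theorem \ref{main} holds for packings by copies of a nonconvex body. The pasting map $\Psi$ moves pieces rigidly, so it makes sense for any body with a marked point. But corollary \ref{apart} controls only the distances between marked points, and this does not prevent interlocking bodies from colliding. For which bodies can the gluing be biased so that collisions are rare?

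\item Rates: For a given $r$, how large must the area of a surface be if it is to carry a packing of density at least $D(r)-\epsilon$?
\end{enumerate}

\end{document}
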